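\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title[An elliptic Harish-Chandra isomorphism]{From Ruijsenaars' Lax matrix to an elliptic Harish-Chandra isomorphism for deformed Macdonald--Ruijsenaars and Noumi--Sano operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


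\begin{abstract}
Halln\"as, Langmann, Noumi and Rosengren identified the algebra of trigonometric deformed Macdonald--Ruijsenaars (MR) and Noumi--Sano (NS) operators with an algebra of polynomials. We determine the corresponding elliptic algebra, for all particle numbers $(n,m)$, every elliptic curve and all non-resonant parameters. For $n\leq m$, it is isomorphic to an explicit algebra of functions on the product of $\C^{m-n}$ and the phase space of the \emph{classical} $n$-particle elliptic Ruijsenaars--Schneider system. The NS operators become matrix elements of products of Lax matrices. As applications, we obtain closed formulas for the joint eigenvalues, find all relations between the operators, and show that the algebra determines the elliptic curve and has no embedding in a polynomial ring.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
In the 1870s, Hermite solved the Lam\'e equation $\psi''-2\wp(x)\psi=\lambda\psi$ by means of the parametrisation
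$$
\lambda=\wp(\xi),\qquad \psi(x)=\frac{\sigma(x+\xi)}{\sigma(x)}e^{-\zeta(\xi)x}.
$$
In modern terms, the differential operators that commute with the Lam\'e operator form the ring of functions on a punctured elliptic curve. For trigonometric many-body systems, the analogous description is an isomorphism of Harish-Chandra type with an algebra of polynomials. Much less is known for elliptic systems whose integrals outnumber their particles. Relations between the integrals have been computed in some cases of rank two \cite{KP99}, and for integer couplings the spectral variety can be approached through Bloch eigenfunctions \cite{CEO03}.

The systems we study are deformations of those given by the Macdonald--Ruijsenaars (MR) operators \cite{Rui87,Mac95} and the Noumi--Sano (NS) operators \cite{NS21}. They involve two groups of $n$ and $m$ variables and go back to Chalykh \cite{Cha00}, Sergeev and Veselov \cite{SV09}, and Feigin and Silantyev \cite{FS14}. Starting from Kajihara's transformation formula, Halln\"as, Langmann, Noumi and Rosengren \cite{HLNR22a} made the Harish-Chandra map of \cite{SV09} explicit. Up to normalisation, their result says that
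\begin{equation}
\label{Gtrig}
\sum_{l\geq 0}u^lH_{n,m}^l\ \mapsto\ G(u;a,b):=\prod_{i=1}^n\frac{(ta_iu;q)_\infty}{(a_iu;q)_\infty}\cdot\prod_{j=1}^m(1-b_ju)
\end{equation}
embeds the algebra generated by the trigonometric deformed NS operators $H_{n,m}^l$ in the polynomial ring $\C[a,b]$.

At the elliptic level, the first order operators appeared in \cite{AHL14}. The higher order ones were constructed in \cite{HLNR22b}, where it is proved that they commute and that $n+m$ of them are generically algebraically independent. As far as we know, the algebra $\cR_{n,m}$ that they generate has not been determined.

In this paper, we obtain the elliptic counterpart of \eqref{Gtrig}. It involves the Lax matrix
\begin{equation}
\label{Lax}
L(z)=\big(\Phi(z,\xi_i-\xi_j+\eta)\,\pi_j\big)_{i,j=1}^n
\end{equation}
of the classical elliptic Ruijsenaars--Schneider system \cite{Rui87}. Here $\Phi$ is Kronecker's function, and $\xi_j$ and $\pi_j$ are the positions and velocities of the particles. Write $q=e^\delta$ and $t=e^\kappa$, and take $\eta=\kappa-\delta$. For $m=n$, our main theorem states that
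\begin{equation}
\label{intro}
H_{n,n}^l\ \mapsto\ \sum_{i,j=1}^n\Phi(l\delta,\eta-\xi_i)\,\pi_i\,\big(L((l-1)\delta)\cdots L(2\delta)L(\delta)\big)_{ij}\qquad(l\geq 1)
\end{equation}
extends to an injective homomorphism of algebras. It identifies the spectral variety of the quantum system with $2n$ particles, birationally, with the whole phase space of the classical system with $n$ particles. No limit is taken: $\delta$ and $\kappa$ keep their values. For $m>n$ there is a similar formula with $m-n$ further coordinates, and the case $m<n$ follows by symmetry.

The proof compares two solutions of the elliptic Wronski relation between the MR and NS operators. One consists of the eigenvalues on formal eigenfunctions, which we construct as Langmann, Noumi and Shiraishi \cite{LNS22} did for $m=0$. The other is the right-hand side of \eqref{intro}. We show that a solution is fixed by the poles and the growth of its generating series, up to $n+m$ parameters.

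Several ingredients have precedents. Matrix elements of powers of a \emph{quantum} Lax operator were used as integrals by Nazarov and Sklyanin \cite{NaS15}. A bilinear equation of Baxter type for the undeformed elliptic Calogero--Moser system was studied by Grekov and Nekrasov \cite{GN23}, and difference opers for the undeformed elliptic systems by Koroteev \cite{Kor26}. Treating \eqref{Lax} as an elliptic difference equation with prescribed singularities follows the viewpoint of Rains \cite{Rai19}. Our correspondence differs from the quantum--classical duality of \cite{GZZ14}, which relates the spectrum of a spin chain to a finite set of points in a phase space.

The main theorem is stated and proved in Section \ref{Sec:HC}. Section \ref{Sec:Apps} contains its applications. We parametrise the joint eigenvalues in Subsection \ref{SubSec:Eig}. In Subsection \ref{SubSec:Spec}, we show that $\cR_{n,m}$ determines the elliptic curve, so that no polynomial formula like \eqref{Gtrig} can exist. Subsection \ref{SubSec:Int} extends the description to further symmetric integrals, including those with reversed shifts, and Subsection \ref{SubSec:Res} gives a basis for the relations between the operators. All lemmas are proved in Appendix \ref{App}.

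\subsection*{Notation}
We write $\N=\{0,1,2,\ldots\}$ and $(a;q)_k=\prod_{0\leq j<k}(1-aq^j)$. Our terminology for partitions is that of \cite{Mac95}. The fat hook $\cF_{n,m}$ is the set of partitions $\lambda$ with $\lambda_{n+1}\leq m$.

\section{Harish-Chandra isomorphism}
\label{Sec:HC}
We recall the operators in Subsection \ref{SubSec:Ops} and introduce the functions that will be their images in Subsection \ref{SubSec:Lax}. The isomorphism is established in Subsection \ref{SubSec:Iso}.

\subsection{Deformed elliptic NS and MR operators}
\label{SubSec:Ops}
For $p=e^\omega$ with $0<|p|<1$, let $\Gamma=2\pi\mathrm{i}\Z+\omega\Z$ and $\cE=\C/\Gamma$. We set
$$
[x]=(e^{x/2}-e^{-x/2})\prod_{k\geq1}\frac{(1-p^ke^x)(1-p^ke^{-x})}{(1-p^k)^2},\qquad
\Phi(z,x)=\frac{[z+x]}{[z][x]}.
$$
Then $\Phi(z+2\pi\mathrm{i},x)=\Phi(z,x)$ and $\Phi(z+\omega,x)=e^{-x}\Phi(z,x)$. We keep the notation $q=e^\delta$, $t=e^\kappa$, $\eta=\kappa-\delta$, and call the parameters \emph{non-resonant} if
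\begin{equation}
\label{nonres}
i\delta+j\kappa\notin\Gamma\quad\text{for all }(i,j)\in\Z^2\setminus\{(0,0)\}.
\end{equation}
This is assumed unless we say otherwise.

Let $\bx=(x,y)=(x_1,\ldots,x_n,y_1,\ldots,y_m)$. For $\gamma=(\mu,\nu)\in\Z^n\times\Z^m$, we denote by $T^\gamma$ the shift $(x,y)\mapsto(x+\delta\mu,y-\kappa\nu)$ and by $|\gamma|$ the sum of the entries. A subset $I\subseteq\{1,\ldots,m\}$ is identified with its indicator vector. With $[x]_k=[x][x+\delta]\cdots[x+(k-1)\delta]$, the deformed elliptic NS operators are
$$
H_{n,m}^l=\sum_{\substack{\mu\in\N^n,\ I\subseteq\{1,\ldots,m\}\\ |\mu|+|I|=l}}C_{\mu,I}(\bx)\,T^{(\mu,I)}\qquad(l\in\N),
$$
where
\begin{multline}
\label{C}
C_{\mu,I}=(-1)^{|I|}\prod_{1\leq i<j\leq n}\frac{[x_i-x_j+(\mu_i-\mu_j)\delta]}{[x_i-x_j]}\prod_{i,j=1}^n\frac{[x_i-x_j+\kappa]_{\mu_i}}{[x_i-x_j+\delta]_{\mu_i}}\\
\cdot\prod_{i\in I,\,j\notin I}\frac{[y_i-y_j-\delta]}{[y_i-y_j]}\prod_{i=1}^n\Bigg(\prod_{j\in I}\frac{[x_i-y_j-\kappa]}{[x_i-y_j+\mu_i\delta]}\prod_{j\notin I}\frac{[x_i-y_j-\delta]}{[x_i-y_j+(\mu_i-1)\delta]}\Bigg).
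\end{multline}
The deformed elliptic MR operators are $D_{n,m}^r(x,y;\delta,\kappa)=H_{m,n}^r(y,x;-\kappa,-\delta)$.

We use two results of \cite{HLNR22b}, namely Thms.~2.1 and 2.4. The operators $H_{n,m}^l$ commute, and the Wronski relation
\begin{equation}
\label{Wronski}
\sum_{r+l=k}[r\kappa+l\delta]\,d_rh_l=0\qquad(k\geq1)
\end{equation}
holds with $d_r=D_{n,m}^r$ and $h_l=H_{n,m}^l$. Given $d_0=h_0=1$, this relation determines either sequence from the other. Hence both families generate the same commutative algebra
$$
\cR_{n,m}=\C\big[H_{n,m}^1,H_{n,m}^2,\ldots\big]=\bigoplus_{k\geq0}\cR_{n,m}^k,
$$
graded by $|\gamma|$. By considering leading terms, one sees that it has no zero divisors. It is unchanged under $(n,x,\delta)\leftrightarrow(m,y,-\kappa)$, so we may restrict attention to $n\leq m$.

We let $\Lambda=\C[H^1,H^2,\ldots]=\bigoplus_k\Lambda^k$ be the polynomial ring in symbols $H^l$ of degree $l$, and write $f_{n,m}\in\cR_{n,m}$ for the image of $f\in\Lambda$. By \eqref{C}, the coefficient of $T^\gamma$ in $f_{n,m}$ is $2\pi\mathrm{i}$-periodic in each variable. Under $x_i\to x_i+\omega$ and $y_j\to y_j+\omega$, it is multiplied by
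\begin{equation}
\label{mult}
(q^mt^{-n})^{\gamma_i}t^{|\gamma|}\quad\text{and}\quad(q^mt^{-n})^{\gamma_{n+j}}q^{-|\gamma|},
\end{equation}
respectively.

\begin{lemma}
\label{Lemma:dim}
For all $n,m,k\in\N$, the dimension of $\cR_{n,m}^k$ is the number $N_k$ of partitions of $k$ in $\cF_{n,m}$.
\end{lemma}

\begin{proof}
See Appendix \ref{App:dim}.
\end{proof}

In particular, $\cR_{0,m}$ is freely generated by $H_{0,m}^1,\ldots,H_{0,m}^m$. In the rest of the main text, we take $1\leq n\leq m$.

\subsection{Products of Lax matrices}
\label{SubSec:Lax}
Consider data $\xi\in\C^n$, $\pi\in(\C^*)^n$ and $c=(c_1,\ldots,c_{m-n})\in\C^{m-n}$, and put $c_0=1$. We call the data \emph{regular} if $\Gamma$ contains none of the numbers
$$
\xi_i-\xi_j,\quad \xi_i-\xi_j+\eta\quad(i\neq j),\qquad \xi_j-k\eta\quad(0\leq k\leq m-n+1).
$$
Define functions $\psi_l$ by $\psi_l=0$ for $l<0$, $\psi_0=1$ and
\begin{equation}
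\label{psi}
\psi_l(x)=\sum_{j=1}^n\Phi(l\delta,x-\xi_j+\eta)\,\pi_j\,\psi_{l-1}(\xi_j)\qquad(l\geq1).
\end{equation}
In terms of the Lax matrix \eqref{Lax} and the column vector $\one=(1,\ldots,1)^T$, we have
$$
\psi(l):=\big(\psi_l(\xi_1),\ldots,\psi_l(\xi_n)\big)^T=L(l\delta)\cdots L(2\delta)L(\delta)\one.
$$
The images of the deformed NS operators will be
\begin{equation}
\label{h}
h_l(\xi,\pi,c)=\sum_{k=0}^{m-n}c_k\,\psi_{l-k}(k\eta).
\end{equation}
For $m=n$, this is the right-hand side of \eqref{intro}.

The images of the deformed MR operators come from a recursion with step $\kappa$. Let $\varphi_r=0$ for $r<0$, $\varphi_0=1$ and, for $r\geq1$,
\begin{multline}
\label{phi}
\varphi_r(x)=\sum_{j=1}^n\Phi(r\kappa,x-\xi_j-\eta)\frac{[\xi_j]\,\pi_j}{[\eta-\xi_j]}\,\varphi_{r-1}(\xi_j)\\
+\sum_{k=1}^{m-n}\Phi(r\kappa,x-k\eta-\eta)\,[k\eta]\,c_k\,\varphi_{r-k}(\eta).
\end{multline}
We set
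\begin{equation}
\label{d}
d_r(\xi,\pi,c)=\varphi_r(\eta).
\end{equation}

\begin{lemma}
\label{Lemma:dual}
The sequences \eqref{h} and \eqref{d} satisfy the Wronski relation \eqref{Wronski}.
\end{lemma}

\begin{proof}
See Appendix \ref{App:dual}.
\end{proof}

The functions $h_l$ are symmetric in the pairs $(\xi_j,\pi_j)$. By the quasi-periodicity of $\Phi$, they are also invariant under
$$
(\xi_j,\pi_j)\to(\xi_j+2\pi\mathrm{i},\pi_j),\qquad(\xi_j,\pi_j)\to(\xi_j+\omega,q^{-1}\pi_j).
$$
The quotient $S$ of $\C\times\C^*$ by these two maps is the complement of the zero section in a line bundle on $\cE$, and we give it the resulting algebraic structure. The regular data then form a Zariski open subset
$$
\cZ_{n,m}\subset\mathrm{Sym}^n(S)\times\C^{m-n}.
$$
It is irreducible. It is also affine, since it is the quotient by $S_n$ of the complement of a divisor in a smooth affine variety. The $h_l$ are polynomial in $\pi$ and $c$, and so they are regular functions on $\cZ_{n,m}$.

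\begin{lemma}
\label{Lemma:inj}
The functions $h_l$ $(l\in\N)$ separate the points of $\cZ_{n,m}$.
\end{lemma}

\begin{proof}
See Appendix \ref{App:inj}.
\end{proof}

\subsection{The isomorphism}
\label{SubSec:Iso}
We can now state our main result.

\begin{theorem}
\label{Thm:HC}
Let $1\leq n\leq m$ and $0<|p|<1$, and let $\delta,\kappa$ be non-resonant. There is a unique homomorphism of algebras $\cR_{n,m}\to\C[\cZ_{n,m}]$ such that
$$
H_{n,m}^l\mapsto h_l(\xi,\pi,c),\qquad D_{n,m}^r\mapsto d_r(\xi,\pi,c)\qquad(l,r\in\N).
$$
It is injective, and it identifies the field of fractions of $\cR_{n,m}$ with the field of rational functions on $\mathrm{Sym}^n(S)\times\C^{m-n}$.
\end{theorem}

We first work with power series in $p$. Until the end of the proof of Proposition \ref{Prop:rigid}, we regard $p$ as a formal variable and assume that
\begin{equation}
\label{real}
\delta<0<\kappa,\qquad \kappa/\delta\notin\Q,
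\end{equation}
so that $0<q<1<t$. Let $(h_l)$ be any sequence in $\C[[p]]$ with $h_0=1$. We define $(d_r)$ by $d_0=1$ and \eqref{Wronski}, and expand
$$
\sum_{l\geq0}h_lu^l=\sum_{k\geq0}p^kG_k(u),\qquad \sum_{r\geq0}d_r\,(e^{-\eta/2}u)^r=\sum_{k\geq0}p^kE_k(u).
$$
At $p=0$, the Wronski relation reads
\begin{equation}
\label{Wtrig}
E_0(tu)G_0(qu)=E_0(u)G_0(u).
\end{equation}
Write $s=(a,b)$. If $G_0$ is the function $G(u;s)$ of \eqref{Gtrig}, then $E_0$ equals
\begin{equation}
\label{Etrig}
E(u;s):=\prod_{i=1}^n(1-a_iu)\cdot\prod_{j=1}^m\frac{(b_ju/t;t^{-1})_\infty}{(qb_ju/t;t^{-1})_\infty}.
\end{equation}

Suppose that the entries of $s\in(\C^*)^{n+m}$ are distinct modulo $q^\Z t^\Z$. We say that $(h_l)$ is \emph{$s$-tame} if $G_0(u)=G(u;s)$ and the following conditions hold for every $k$.
\begin{enumerate}
\item[(T1)] The series $G_k$ and $E_k$ converge near $u=0$ and extend meromorphically to $\C$. The poles of $G_k$ lie in $\bigcup_ia_i^{-1}q^\Z$, and those of $E_k$ lie in $\bigcup_j(qb_j)^{-1}t^\Z$.
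\item[(T2)] If $\rho>0$ satisfies $\rho|a_i|\notin q^\Z$ for all $i$, and $\theta>t^nq^{-m}$, then $G_k(u)=O(\theta^j)$ on the circles $|u|=\rho q^{-j}$ as $j\to\infty$.
\end{enumerate}
The next two lemmas show that both sides of Theorem \ref{Thm:HC} produce tame sequences.

\begin{lemma}
\label{Lemma:ops}
There are series $\chi_l(s)\in\C(s)[[p]]$, with $\chi_0=1$ and $\sum_l\chi_l(s)u^l\equiv G(u;s)$ modulo $p$, and a countable union $\Sigma\subset\C^{n+m}$ of algebraic hypersurfaces, with the following properties.
\begin{enumerate}
\item[(i)] If $f\in\Lambda\otimes\C[[p]]$ and $f_{n,m}=0$, then $f(\chi_1(s),\chi_2(s),\ldots)=0$.
\item[(ii)] If $s\notin\Sigma$ and $s(p)\in s+p\,\C[[p]]^{n+m}$, then the sequence $\chi_l(s(p))$ is defined and is $s$-tame.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix \ref{App:ops}.
\end{proof}

\begin{lemma}
\label{Lemma:lax}
For a dense set of data $(\xi,\pi,c)$, the Taylor series in $p$ of the functions \eqref{h} form an $s$-tame sequence for some $s\notin\Sigma$.
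\end{lemma}

\begin{proof}
See Appendix \ref{App:lax}.
\end{proof}

The link between the two is the following rigidity property.

\begin{proposition}
\label{Prop:rigid}
Let $s\notin\Sigma$. Every $s$-tame sequence has the form $\chi_l(s(p))$ for some $s(p)\in s+p\,\C[[p]]^{n+m}$.
\end{proposition}

\begin{proof}
Suppose that $s(p)$ has been chosen so that the two sequences agree modulo $p^k$, where $k\geq1$. Then the associated sequences $(d_r)$ also agree modulo $p^k$. Marking the series attached to $\chi_l(s(p))$ by a tilde, we put
$$
g=(G_k-\tilde G_k)/G_0,\qquad f=(E_k-\tilde E_k)/E_0.
$$
These functions are meromorphic on $\C$ and vanish at $u=0$. Subtracting the two Wronski relations and taking the coefficient of $p^k$, we obtain the linearisation of \eqref{Wtrig},
$$
R(u):=g(u)-g(qu)=f(tu)-f(u).
$$

By (T1), \eqref{Gtrig} and \eqref{Etrig}, all poles of $R$ lie in the disjoint sets $a_i^{-1}q^\Z t^\Z$ and $b_j^{-1}q^\Z t^\Z$. In the first set, the only possible pole of $f$ is a simple one at $a_i^{-1}$. In the second, the only possible pole of $g$ is a simple one at $b_j^{-1}$. Hence there are constants $\alpha_i,\beta_j$ for which
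$$
R(u)-\sum_{i=1}^n\alpha_i\Big(\frac1{1-a_iu}-\frac1{1-ta_iu}\Big)-\sum_{j=1}^m\beta_j\Big(\frac1{1-qb_ju}-\frac1{1-b_ju}\Big)
$$
is entire. Choose $\rho$ so that $G_0$ has no zeros or poles on the circles $|u|=\rho q^{-j}$. Since $G_0(u/q)/G_0(u)=t^nq^{-m}(1+O(1/u))$, the function $|G_0|$ is bounded below on these circles by a positive multiple of $(t^nq^{-m})^j$. By (T2), our entire function is $O(\theta^j)$ there for every $\theta>1$. It is therefore constant, and it vanishes at $u=0$.

A power series without constant term is determined by the difference of its values at $u$ and $qu$. Differentiating \eqref{Gtrig}, we conclude that
$$
g=\Big(\sum_i\alpha_ia_i\partial_{a_i}+\sum_j\beta_jb_j\partial_{b_j}\Big)\log G(u;s).
$$
Adding $p^k(\alpha_1a_1,\ldots,\alpha_na_n,\beta_1b_1,\ldots,\beta_mb_m)$ to $s(p)$ thus gives agreement modulo $p^{k+1}$. The proposition follows by induction.
\end{proof}

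\begin{proof}[Proof of Theorem \ref{Thm:HC}]
Fix $k$. By an \emph{evaluation} we mean a linear form on $\Lambda^k$ that sends $f$ to the value of one coefficient of $f_{n,m}$ at one point $\bx$. Let $\ell$ be the linear form $f\mapsto f(h_1,h_2,\ldots)$, with $h_l$ given by \eqref{h}. In the monomial basis of $\Lambda^k$, these forms have entries that are meromorphic in $\delta,\kappa,\bx,\xi,\pi,c$ and $|p|<1$. By Lemma \ref{Lemma:dim}, the evaluations span a space of dimension $N_k$ whenever the parameters are non-resonant. Such parameters are dense, so all minors of size $N_k+1$ formed from evaluations vanish identically.

We claim that the same is true of the minors formed from $N_k$ evaluations and $\ell$. By analytic continuation, it suffices to check this under the assumption \eqref{real}, for Taylor series in $p$, and for data in the dense set of Lemma \ref{Lemma:lax}. In that case, Proposition \ref{Prop:rigid} and Lemma \ref{Lemma:ops}(i) show that $\ell$ vanishes on the common kernel of the evaluations in $\Lambda^k\otimes\C((p))$. So $\ell$ lies in their span, whose dimension is at most $N_k$. This proves the claim.

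Now fix non-resonant parameters and choose $N_k$ linearly independent evaluations. By the claim, $\ell$ is a linear combination of them. Hence $f_{n,m}=0$ implies $\ell(f)=0$, and $H_{n,m}^l\mapsto h_l$ defines a homomorphism. By Lemma \ref{Lemma:dual}, it sends $D_{n,m}^r$ to $d_r$.

By Lemma \ref{Lemma:inj} and the Noetherian property of $\cZ_{n,m}\times\cZ_{n,m}$, finitely many of the $h_l$ define an injective morphism on $\cZ_{n,m}$. Such a morphism is birational onto its image. Thus the $h_l$ generate the field $\C(\cZ_{n,m})$, and $n+m$ of them are algebraically independent.

It remains to prove injectivity. The homomorphism is graded if we give $\pi_j$ degree $1$ and $c_k$ degree $k$. Suppose that its kernel contains some $f\neq0$ of degree $e$. As there are no zero divisors, the part of the image of degree at most $K$ then has dimension at most
$$
\sum_{k\leq K}(N_k-N_{k-e})=O(K^{n+m-1}).
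$$
This is impossible for an algebra that contains $n+m$ algebraically independent elements.
\end{proof}

\begin{remark}
At $p=0$, the generating series of \eqref{h} factorises as in \eqref{Gtrig}, with $a_1,\ldots,a_n$ the eigenvalues of the trigonometric Lax matrix; see \eqref{G0}. In this sense, Theorem \ref{Thm:HC} degenerates to the isomorphism of \cite{HLNR22a}.
\end{remark}

\section{Applications}
\label{Sec:Apps}
Throughout this section, the assumptions of Theorem \ref{Thm:HC} are in force, and we regard $\cR_{n,m}$ as a subalgebra of $\C[\cZ_{n,m}]$.

\subsection{Joint eigenvalues}
\label{SubSec:Eig}
Our first application is a many-body version of Hermite's parametrisation.

\begin{corollary}
\label{Cor:eig}
There is a non-zero $\Theta\in\cR_{n,m}$ with the following property. If $\Psi$ is a joint eigenfunction of $\cR_{n,m}$ and $\Theta\Psi\neq0$, then there is a unique point $(\xi,\pi,c)\in\cZ_{n,m}$ such that
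$$
H_{n,m}^l\Psi=h_l(\xi,\pi,c)\Psi,\qquad D_{n,m}^r\Psi=d_r(\xi,\pi,c)\Psi\qquad(l,r\in\N).
$$
\end{corollary}

\begin{proof}
The algebra $\C[\cZ_{n,m}]$ is finitely generated and lies in the field of fractions of $\cR_{n,m}$. Hence it lies in $\cR_{n,m}[\Theta^{-1}]$ for some $\Theta$. A character of $\cR_{n,m}$ that does not vanish at $\Theta$ extends uniquely to $\C[\cZ_{n,m}]$.
\end{proof}

For example, let $n=m=1$ and consider $\Psi=e^{\alpha x+\beta y}[x-y-\xi-\delta]$, where $e^{\alpha\delta}[-\xi]=e^{-\beta\kappa}[\eta-\xi]$. This condition makes $H_{1,1}^l\Psi$ entire, and so $H_{1,1}^l\Psi$ is a multiple of $\Psi$ by quasi-periodicity. Evaluation at $x-y=\delta$ gives the eigenvalue
$$
e^{l\alpha\delta}\,\frac{[\eta]\,[\kappa]_{l-1}}{[\delta]_l}\,\frac{[l\delta+\eta-\xi]}{[\eta-\xi]}\qquad(l\geq1),
$$
which is \eqref{h} with $\pi=[\eta]e^{\alpha\delta}$. For general $n$ and $m$, we do not construct eigenfunctions in terms of $(\xi,\pi,c)$, nor do we parametrise all characters that vanish at $\Theta$.

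\subsection{The spectral variety}
\label{SubSec:Spec}
By Lemma \ref{Lemma:dim}, the graded dimension of $\cR_{n,m}$ does not depend on the curve. The algebra itself does, in contrast with the undeformed case.

\begin{corollary}
The field of fractions of $\cR_{n,m}$ is the function field of $\cE\times\mathbb{P}^{n+m-1}$. Consequently, the abstract $\C$-algebra $\cR_{n,m}$ determines $\cE$ up to isomorphism, and it has no embedding in a polynomial ring.
\end{corollary}

\begin{proof}
The surface $S$ is birational to $\cE\times\C$. Hence $\mathrm{Sym}^n(S)$ is birational to a vector bundle over $\mathrm{Sym}^n(\cE)$, and the latter is a $\mathbb{P}^{n-1}$-bundle over $\cE$. This gives the first claim. The others follow because every rational map from a projective space to an elliptic curve is constant.
\end{proof}

\subsection{Further integrals}
\label{SubSec:Int}
Let us call a finite sum $\sum_{\gamma\in\Z^{n+m}}A_\gamma(\bx)T^\gamma$ with meromorphic coefficients a \emph{symmetric integral} if it is $S_n\times S_m$-invariant, commutes with $\cR_{n,m}$, and each $A_\gamma$ is $2\pi\mathrm{i}$-periodic with the multipliers \eqref{mult}. Negative shifts are allowed. By Thm.~2.3 in \cite{HLNR22b}, examples outside $\cR_{n,m}$ are given by the operators
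$$
H_{n,m}^l(x_1-\delta,\ldots,x_n-\delta,y_1+\kappa,\ldots,y_m+\kappa;-\delta,-\kappa)\qquad(l\geq1).
$$

\begin{corollary}
For every symmetric integral $K$, there are $f,g\in\cR_{n,m}$ with $f\neq0$ and $fK=g$. Hence the symmetric integrals form a commutative algebra with field of fractions $\C(\cZ_{n,m})$.
\end{corollary}

\begin{proof}
Order the exponents $\gamma$ lexicographically. The leading exponents of elements of $\cR_{n,m}$ span $\Q^{n+m}$; see the end of Appendix \ref{App:dim}. If two symmetric integrals have the same leading exponent, then the ratio of their leading coefficients is a function on $\cE^{n+m}$. Commutativity makes it invariant under $T^\gamma$ for each leading exponent $\gamma$ of $\cR_{n,m}$. As $\delta$ and $\kappa$ have infinite order in $\cE$, the ratio is constant. So the dimension of a space of symmetric integrals is the number of its leading exponents.

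We may assume that $K\neq0$ is homogeneous of degree $e$. By symmetry, the leading exponents in $\cR_{n,m}^kK+\cR_{n,m}^{k+e}$ are weakly decreasing within each group of variables. Their entries sum to $k+e$ and have a lower bound independent of $k$. The number of such vectors is asymptotic to $k^{n+m-1}/(n!\,m!\,(n+m-1)!)$, and so is $N_k$. By Lemma \ref{Lemma:dim}, the sum cannot be direct for large $k$.
\end{proof}

\subsection{Restriction interpretation}
\label{SubSec:Res}
Finally, we describe the relations between the operators. For $f\in\Lambda$ and partitions $\lambda,\nu$ of length at most $N$, let $\langle\lambda|f|\nu\rangle$ be the coefficient of $T^{\nu-\lambda}$ in the undeformed operator $f_{N,0}$, evaluated at
\begin{equation}
\label{lattice}
x_i=\lambda_i\delta-i\kappa\qquad(i=1,\ldots,N).
\end{equation}
We show in Appendix \ref{App:dim} that, for $N\geq k$, the conditions $\langle\emptyset|P_\lambda|\nu\rangle=\delta_{\lambda\nu}$ define a basis $(P_\lambda)_{|\lambda|=k}$ of $\Lambda^k$. Up to scalar factors, it does not depend on $N$. These elements are elliptic analogues of Macdonald functions, of the kind obtained from the Ruijsenaars operators on the lattice \eqref{lattice} by van Diejen and G\"orbe \cite{DG23}. The following is an elliptic version of the restriction picture in \cite{SV09}.

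\begin{corollary}
The $P_\lambda$ with $\lambda\notin\cF_{n,m}$ form a basis for the ideal of relations between the operators $H_{n,m}^l$. They also form a basis for the ideal of relations between the functions \eqref{h}.
\end{corollary}

\begin{proof}
These elements are relations between the operators by the proof of the upper bound in Appendix \ref{App:dim}, and they span the ideal by Lemma \ref{Lemma:dim}. The second statement now follows from Theorem \ref{Thm:HC}.
\end{proof}

\appendix

\section{Proofs of Lemmas}
\label{App}
We begin with a compact form of \eqref{C}. For a formal sum $V=\sum_vn_ve^v$ with integer coefficients, let $[V]=\prod_v[v]^{n_v}$ and $\bar V=\sum_vn_ve^{-v}$. Put $X=\sum_ie^{x_i}$ and $Y=\sum_je^{y_j}$, and let $X'$ and $Y'$ be their images under $T^{(\mu,I)}$. With
\begin{equation}
\label{B}
B=\sum_{i=1}^n\sum_{k=0}^{\mu_i-1}e^{x_i+k\delta}+\sum_{j\in I}e^{y_j}=\frac{X-X'}{1-q}+\frac{Y-Y'}{1-t^{-1}},
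\end{equation}
we have
\begin{equation}
\label{CV}
C_{\mu,I}=(-1)^{|\mu|+|I|}[V],\qquad V=B\big((t-1)\bar X+(q^{-1}-1)(\bar Y-\bar B)\big).
\end{equation}
Indeed, the second factor of $V$ equals $t\bar X-\bar X'+(q^{-1}-1)\sum_{j\notin I}e^{-y_j}$. Multiplying out gives the factors of \eqref{C} that involve $y$. The remaining factors agree by the elementary identity
$$
\prod_{i<j}\frac{[x_i-x_j+(\mu_i-\mu_j)\delta]}{[x_i-x_j]}\prod_{i,j}\frac1{[x_i-x_j+\delta]_{\mu_i}}=(-1)^{|\mu|}\prod_{i,j}\frac1{[x_i-x_j-\mu_j\delta]_{\mu_i}},
$$
which is recorded in Section 2 of \cite{HLNR22b}.

\subsection{Proof of Lemma \ref{Lemma:dim}}
\label{App:dim}

\subsubsection*{The undeformed operators}
At the point \eqref{lattice}, no denominator of $H_{N,0}^l$ vanishes, by \eqref{nonres}. A numerator of the coefficient of $T^{\nu-\lambda}$ vanishes precisely when $\nu_i>\lambda_{i-1}$ for some $i$. So this coefficient is non-zero if and only if $\nu$ is a partition and $\nu/\lambda$ is a horizontal strip of size $l$. It follows that
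$$
\langle\lambda|fg|\nu\rangle=\sum_{\lambda\subseteq\sigma\subseteq\nu}\langle\lambda|f|\sigma\rangle\langle\sigma|g|\nu\rangle.
$$
In particular, $\langle\emptyset|H^{\lambda_1}H^{\lambda_2}\cdots|\nu\rangle$ is a sum of non-zero terms indexed by the tableaux of shape $\nu$ and weight $\lambda$. It vanishes unless $\nu\geq\lambda$ in the dominance order, and it is non-zero for $\nu=\lambda$.

This triangularity has two consequences. First, the products $H_{N,0}^{\lambda_1}H_{N,0}^{\lambda_2}\cdots$ with $l(\lambda)\leq N$ are linearly independent. Second, for each such $\lambda$ there is $P_\lambda\in\Lambda^{|\lambda|}$ with $\langle\emptyset|P_\lambda|\nu\rangle=\delta_{\lambda\nu}$, and it is unique if $N\geq|\lambda|$. At \eqref{lattice}, the expression $(t-1)\bar X-t^{N+1}$ is independent of $N$. By \eqref{CV}, $\langle\lambda|f|\nu\rangle$ therefore depends on $N$ only through the factor $\prod_{(i,j)\in\nu/\lambda}[(j-1)\delta+(N+1-i)\kappa]$. Hence changing $N\geq|\lambda|$ only rescales $P_\lambda$.

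Suppose that $f\in\Lambda^k$ satisfies
\begin{equation}
\label{vanish}
\langle\emptyset|f|\nu\rangle=0\quad\text{for all }\nu\in\cF_{n,m}.
\end{equation}
Then, for all $\lambda$ and all $\nu\in\cF_{n,m}$,
\begin{equation}
\label{vanish2}
\langle\lambda|f|\nu\rangle=\langle\emptyset|P_\lambda f|\nu\rangle=\sum_{\sigma\subseteq\nu}\langle\emptyset|f|\sigma\rangle\langle\sigma|P_\lambda|\nu\rangle=0.
\end{equation}

\subsubsection*{The upper bound}
Call $\lambda$ \emph{deep} if $\lambda_{n+1}=m$, $\lambda'_{m+1}=n$, and all the differences $\lambda_i-\lambda_{i+1}$ $(i\leq n)$ and $\lambda'_j-\lambda'_{j+1}$ $(j\leq m)$ exceed $k$. Define a point $\bx(\lambda)$ by
$$
x_i=\lambda_i\delta-i\kappa\quad(i\leq n),\qquad y_j=(j-1)\delta-(\lambda'_j+1)\kappa\quad(j\leq m),
$$
and take $N>\lambda'_1+k$. The horizontal strips $\nu/\lambda$ of size $l\leq k$ with $\nu\in\cF_{n,m}$ correspond bijectively to the pairs $(\mu,I)$ with $|\mu|+|I|=l$: one adds $\mu_i$ boxes to row $i$ and one box to each column $j\in I$. The shift $T^{(\mu,I)}$ takes $\bx(\lambda)$ to $\bx(\nu)$.

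For both $H_{N,0}^l$ and $H_{n,m}^l$, the sum \eqref{B} equals $\sum_{(i,j)\in\nu/\lambda}q^{j-1}t^{-i}$. Moreover, telescoping over rows of equal length gives
$$
(t-1)\sum_{i=n+1}^Nq^{-\lambda_i}t^i=(q^{-1}-1)\sum_{j=1}^me^{-y_j}+t^{N+1}-q^{-m}t^{n+1}.
$$
No denominator in \eqref{C} vanishes at $\bx(\lambda)$, so \eqref{CV} yields
$$
\langle\lambda|H^l|\nu\rangle=C_{\mu,I}(\bx(\lambda))\prod_{(i,j)\in\nu/\lambda}\frac{[(j-1)\delta+(N+1-i)\kappa]}{[(j-m-1)\delta+(n+1-i)\kappa]}.
$$
The product is finite and non-zero, because $(n+1,m+1)\notin\nu$. The same formula applies to each step in a chain of strips that starts at $\lambda$ and has total size $k$, and the products combine along the chain. Hence, for $f\in\Lambda^k$, each coefficient of $f_{n,m}$ at $\bx(\lambda)$ is a multiple of some $\langle\lambda|f|\nu\rangle$ with $\nu\in\cF_{n,m}$.

Since $\delta$ and $\kappa$ have infinite order in $\cE$, the points $\bx(\lambda)$ with $\lambda$ deep are Zariski dense in $\cE^{n+m}$. By \eqref{mult}, an element of $\cR_{n,m}^k$ is thus determined by its coefficients at these points. As $\cR_{n,m}^k$ is finite-dimensional, finitely many points suffice, and we can choose one $N$ for all of them. By \eqref{vanish2}, the $N_k$ linear conditions \eqref{vanish} then imply $f_{n,m}=0$. Thus $\dim\cR_{n,m}^k\leq N_k$.

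\subsubsection*{The lower bound}
Let $F_j\cR_{n,m}^k$ be the span of the products of degree $k$ of at most $j$ operators $D_{n,m}^r$. We prove by induction on $n$ that
\begin{equation}
\label{lower}
\dim F_j\cR_{n,m}^k\geq\#\{\lambda\in\cF_{n,m}:|\lambda|=k,\ \lambda_1\leq j\}.
\end{equation}
The $D_{0,m}^r$ are undeformed NS operators in $m$ variables. So for $n=0$, this follows from the linear independence noted above.

Let $n\geq1$. Choose a non-zero meromorphic solution of $g(z+\delta)=g(z)[z+\kappa]/[z]$, and put
$$
W=\prod_{j=2}^ng(x_1-x_j)\cdot\prod_{i=1}^m[x_1-y_i-\delta]^{-1}.
$$
Consider a term of $D_{n,m}^r$ with shift $T^{(I,\mu)}$, where $1\in I$. The factors of its coefficient that involve $x_1$ are
$$
\prod_{j\notin I}\frac{[x_1-x_j+\kappa]}{[x_1-x_j]}\prod_{i=1}^m\frac{[x_1-y_i-\delta]}{[x_1-y_i+\mu_i\kappa]}=\frac{T^{(I,\mu)}(W)}{W}.
$$
Let $T_1$ be the shift of $x_1$ by $\delta$. Then
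$$
D_{n,m}^r=-W^{-1}\,T_1D_{n-1,m}^{r-1}\,W+(\text{terms without }T_1).
$$
Taking the part of degree $j$ in $T_1$ therefore maps $F_j\cR_{n,m}^k$ onto a copy of $F_j\cR_{n-1,m}^{k-j}$, and it annihilates $F_{j-1}\cR_{n,m}^k$. Sorting partitions by their first row, we obtain \eqref{lower}. The case $j=k$ completes the proof of the lemma.

The same argument shows that if $\gamma$ is a lexicographically leading exponent in $\cR_{n-1,m}$, then so is $(j,\gamma)$ in $\cR_{n,m}$ for all large $j$. The operators $H_{0,m}^l$ with $1\leq l\leq m$ have leading exponents $(1^l,0^{m-l})$. By induction, the leading exponents of $\cR_{n,m}$ span $\Q^{n+m}$.

\subsection{Proof of Lemma \ref{Lemma:dual}}
\label{App:dual}
We need the three-term identity
\begin{equation}
\label{Fay}
[z+w-a]\Phi(z,a+x)+[a]\Phi(w,-a)[z+w]\Phi(z,x)=[a]\Phi(w,-a-x)\frac{[z+w+x]}{[x]}.
\end{equation}
To verify it, note that $[a]\Phi(w,-a)=-[w-a]/[w]$, so that the left-hand side is entire in $z$. It has the quasi-periodicity of $[z+w+x]$, and the two sides agree at $z=-w$.

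For $r\geq1$, let $m_r$ be the measure with mass $\pi_j\varphi_{r-1}(\xi_j)/[\eta-\xi_j]$ at $\xi_j$ $(1\leq j\leq n)$ and mass $c_kd_{r-k}$ at $k\eta$ $(1\leq k\leq m-n)$. Then \eqref{phi} and \eqref{d} read
$$
\varphi_r(x)=\int[a]\Phi(r\kappa,x-a-\eta)\,dm_r(a),\qquad d_r=\int[a]\Phi(r\kappa,-a)\,dm_r(a).
$$
Put
\begin{align*}
F(l,r)&=\sum_{j=1}^n\frac{[l\delta+(r+1)\kappa-\xi_j]}{[\eta-\xi_j]}\,\pi_j\psi_l(\xi_j)\varphi_r(\xi_j),\\
W(l,r)&=\sum_{k=0}^{m-n}[l\delta+r\kappa-k\eta]\,c_kd_{r-k}\psi_l(k\eta).
\end{align*}
We claim that
\begin{equation}
\label{tel}
W(l,r)=F(l-1,r)-F(l,r-1)\qquad(l,r\geq0).
\end{equation}
For $r=0$, this is the identity $[l\delta]\psi_l(0)=F(l-1,0)$, which follows from \eqref{psi}. For $r\geq1$, we have
$$
F(l,r-1)+W(l,r)=\int\big([l\delta+r\kappa-a]\psi_l(a)+[a]\Phi(r\kappa,-a)[l\delta+r\kappa]\psi_l(0)\big)\,dm_r(a).
$$
If $l=0$, the integrand vanishes. If $l\geq1$, we insert \eqref{psi} and apply \eqref{Fay} with $z=l\delta$, $w=r\kappa$ and $x=\eta-\xi_j$. The result is $F(l-1,r)$, which proves \eqref{tel}.

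Summing \eqref{tel} over $l+r=K$ gives zero. Since $l\delta+r\kappa-k\eta=(r-k)\kappa+(l+k)\delta$, the sum of the left-hand sides is $\sum_{r+l=K}[r\kappa+l\delta]d_rh_l$.

\subsection{Proof of Lemma \ref{Lemma:inj}}
\label{App:inj}
With $\Xi=\mathrm{diag}(e^{\xi_1},\ldots,e^{\xi_n})$, we have $L(z+\omega)=e^{-\eta}\Xi^{-1}L(z)\Xi$. By Frobenius' determinant formula, $\det L(z)$ is a non-zero multiple of $[z+n\eta]/[z]$. So, modulo $\Gamma$, the matrix $L$ is holomorphic and invertible away from $0$ and $-n\eta$. Its residue at $0$ has rank one. In a local coordinate $\zeta$, its Smith forms at these two points are therefore $\mathrm{diag}(\zeta^{-1},1,\ldots,1)$ and $\mathrm{diag}(\zeta,1,\ldots,1)$.

Write $e_0=m-n$. Let $\cV$ be the space of $2\pi\mathrm{i}$-periodic meromorphic row vectors with $v(z+\omega)=e^{-(e_0+1)\eta}v(z)\Xi$. It has dimension $n$ over the field $\C(\cE)$, and it carries the semilinear bijection
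$$
(\tau v)(z)=\Phi(z,-\eta)\,v(z+\delta)L(z+\delta).
$$

\subsubsection*{Irreducibility}
We show that a $\tau$-stable subspace of dimension $r\geq1$ is all of $\cV$. If $u$ is the wedge product of a basis of the subspace, then
$$
u(z)\,\textstyle\bigwedge^rL(z)=f(z)\,u(z-\delta),
$$
where $f$ is a scalar function such that $f(z)/\Phi(z,r\eta)$ is elliptic. Let $D$ be the divisor of $u$ on $\cE$, the order of a vector being the least order of its entries. By the Smith forms, the left-hand side has divisor $D-\epsilon\,(0)+\epsilon'\,(-n\eta)$ with $\epsilon,\epsilon'\in\{0,1\}$. Comparing degrees gives $\epsilon=\epsilon'$. Comparing the sums of the divisors in $\cE$ then gives
$$
-\epsilon n\eta\equiv-r\eta+\delta\deg D\pmod\Gamma.
$$
By \eqref{nonres}, $r=\epsilon n$, and so $r=n$.

\subsubsection*{Recovering $\cV$ from the sequence}
To $v\in\cV$ we attach the sequence $\langle v\rangle_l=v(l\delta)\psi(l)$. It is defined for large $l$, and we identify sequences that eventually agree. We have $\langle\tau v\rangle_l=\Phi(l\delta,-\eta)\langle v\rangle_{l+1}$, so the kernel of $v\mapsto\langle v\rangle$ is a $\tau$-stable subspace. It is not all of $\cV$, since $\psi(l)\neq0$ for every $l\geq 0$. Hence the kernel is zero.

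Let $v_k(z)$ be the row vector with entries $\Phi(z+\delta,(k+1)\eta-\xi_j)\pi_j$, and put
$$
\sigma(z)=\sum_{k=0}^{e_0}c_k\,v_k(z+(e_0-k)\delta)\,L(z+(e_0-k)\delta)\cdots L(z+\delta).
$$
Then $\sigma\in\cV$ and $\langle\sigma\rangle_l=h_{l+e_0+1}$. The term with $k=0$ has a pole at $z=-(e_0+1)\delta$ and the others do not, so $\sigma\neq0$. By irreducibility, the vectors $\tau^j\sigma$ span $\cV$. Thus the image of $\cV$ in the space of sequences depends only on $(h_l)$.

Suppose that regular data $(\xi',\pi',c')$ give the same sequence. We obtain an isomorphism $\cV\to\cV'$ that commutes with $\tau$. It is given by a $2\pi\mathrm{i}$-periodic meromorphic matrix $U$ with $\det U\not\equiv0$ and
\begin{equation}
\label{gauge}
U(z+\omega)=\Xi^{-1}U(z)\Xi',\qquad L(z)U(z-\delta)=U(z)L'(z).
\end{equation}
Unless $z\equiv0$ or $z\equiv-n\eta$, the matrix $U$ is holomorphic at $z$ if and only if it is holomorphic at $z-\delta$. Each orbit of translation by $\delta$ on $\cE$ is infinite and contains at most one of these two points. As $U$ has finitely many poles modulo $\Gamma$, we can propagate holomorphy from both ends of each orbit. So $U$ is entire.

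The first relation in \eqref{gauge} now forces $U_{ij}=0$ unless $\xi_i\equiv\xi'_j$ modulo $\Gamma$. After changing the representative of $(\xi',\pi',c')$, we may therefore assume that $\xi'=\xi$, and then $U$ is constant and diagonal. The diagonal entries of the second relation give $\pi'=\pi$. Finally, $h_k-c_k$ depends only on $\xi,\pi$ and $c_1,\ldots,c_{k-1}$, so that $c'=c$.

\subsection{Proof of Lemma \ref{Lemma:ops}}
\label{App:ops}
Write $H(u)=\sum_lu^lH_{n,m}^l$ and $D(u)=\sum_r(e^{-\eta/2}u)^rD_{n,m}^r$, and let $H_0(u)$ and $D_0(u)$ be their values at $p=0$. The coefficients of $V$ in \eqref{CV} sum to zero, so
$$
C_{\mu,I}=C_{\mu,I}\big|_{p=0}\cdot\exp\Big(-\sum_{j\geq1}\frac{p^j}{j(1-p^j)}\big(V^{(j)}+V^{(-j)}\big)\Big),
$$
where $V^{(j)}$ is obtained from $V$ by $e^v\to e^{jv}$. By \eqref{B}, $V^{(j)}$ is a Laurent polynomial in the exponentials of the unshifted and the shifted variables, and this polynomial does not depend on $(\mu,I)$. Consequently, the coefficient of $p^k$ in $H(u)$ is a finite linear combination, with constant coefficients, of operators
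\begin{equation}
\label{sandwich}
e^{\alpha\cdot\bx}\circ H_0(u)\circ e^{\beta\cdot\bx}\qquad(\alpha,\beta\in\Z^{n+m}).
\end{equation}
By symmetry, the same holds for $D(u)$ and $D_0(u)$.

Let $Q_+\subset\Z^{n+m}$ be the monoid generated by the differences $\varepsilon_i-\varepsilon_j$ $(i<j)$ of standard basis vectors. At $p=0$, we expand $C_{\mu,I}$ as a series in $e^{-\gamma\cdot\bx}$ with $\gamma\in Q_+$. Inspecting \eqref{C} for each pair of variables, we see that the constant term has the form
$$
\prod_{i=1}^n\frac{(t;q)_{\mu_i}}{(q;q)_{\mu_i}}A_i^{\mu_i}\cdot\prod_{j\in I}(-B_j),
$$
with non-zero constants $A_i,B_j$ independent of $(\mu,I)$.

Let $M$ be the space of formal series in $e^{\gamma\cdot\bx}$ over $\C(s)$ that are supported in finitely many sets $\gamma_0-Q_+$. We let the shifts of $x_i$ and $y_j$ act on $e^{\gamma\cdot\bx}$ by the scalars $a_iq^{\gamma_i}/A_i$ and $b_jt^{-\gamma_{n+j}}/B_j$, respectively. Put $s_\gamma=(a_iq^{\gamma_i},b_jt^{-\gamma_{n+j}})_{i,j}$. By the $q$-binomial theorem, $H_0(u)$ acts triangularly on $M$, with diagonal entries $G(u;s_\gamma)$. The coefficients of $u$ in these entries are distinct elements of $\C(s)$. Since the operators commute, there are joint eigenvectors $f_\gamma=e^{\gamma\cdot\bx}+(\text{lower terms})$ with
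$$
H_0(u)f_\gamma=G(u;s_\gamma)f_\gamma,\qquad D_0(u)f_\gamma=E(u;s_\gamma)f_\gamma,
$$
where the second equation follows from \eqref{Wtrig}. Every element of $M$ has a unique expansion in the $f_\gamma$.

The first order operator at $p=0$ has simple spectrum. Solving order by order, we find that $H_{n,m}^1$ has a unique eigenvector $\Psi=f_0+\sum_{k\geq1}p^k\Psi_k$ in $M[[p]]$ such that no $\Psi_k$ has an $f_0$-component, and that its eigenspace is $\C(s)[[p]]\Psi$. By commutativity, $H_{n,m}^l\Psi=\chi_l(s)\Psi$ for some $\chi_l(s)\in\C(s)[[p]]$. This gives (i).

The series $\sum_l\chi_l(s)u^l$ is the $f_0$-component of $H(u)\Psi$. To compute the contribution of \eqref{sandwich}, we expand $e^{\beta\cdot\bx}\Psi$ in the $f_\gamma$. The vector $e^{\alpha\cdot\bx}f_\gamma$ has an $f_0$-component only if $\alpha+\gamma\in Q_+$, which leaves finitely many $\gamma$ at each order in $p$. The same applies to $D(u)$. We obtain finite sums
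$$
G_k(u)=\sum_\gamma r_{k,\gamma}(s)\,G(u;s_\gamma),\qquad E_k(u)=\sum_\gamma r'_{k,\gamma}(s)\,E(u;s_\gamma),
$$
with rational functions $r_{k,\gamma}$ and $r'_{k,\gamma}$.

Let $\Sigma$ consist of the poles of these functions, the coordinate hyperplanes, and the hyperplanes on which two entries of $s$ agree modulo $q^\Z t^\Z$. For $s\notin\Sigma$, the substitution $s\to s(p)$ replaces $G_k$ and $E_k$ by finite linear combinations of $s$-derivatives of $G(u;s_\gamma)$ and $E(u;s_\gamma)$. These satisfy (T1). On the circles in (T2), we have $G(u;s_\gamma)=O((t^nq^{-m})^j)$, locally uniformly in $s$. By Cauchy's estimates, the same bound holds for the $s$-derivatives. This gives (ii).

\subsection{Proof of Lemma \ref{Lemma:lax}}
\label{App:lax}
We take data that are regular at $p=0$, that is, with $\Gamma$ replaced by $2\pi\mathrm{i}\Z$. We use the expansion
\begin{equation}
\label{Phiexp}
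(1-e^z)\Phi(z,x)=\frac{1-e^{z+x}}{e^x-1}+O(p),
\end{equation}
in which the coefficient of each power of $p$ is a Laurent polynomial in $e^z$. Introduce the matrices
$$
A=\Big(\frac{\pi_j}{e^{\xi_i-\xi_j+\eta}-1}\Big)_{i,j=1}^n,\qquad A'=q(A+\one\pi^T)=t\,\Xi A\Xi^{-1}.
$$
By Cauchy's determinant formula, $A$ is invertible. Let $a_1,\ldots,a_n$ be its eigenvalues, and write $\sum_l\psi(l)u^l=\sum_kp^kY_k(u)$. Multiplying \eqref{psi} by $(1-q^l)u^l$ and summing over $l$, we get
\begin{equation}
\label{Yk}
(1-uA)Y_k(u)-(1-uA')Y_k(qu)=u\sum_{j<k}\sum_{i\in\Z}M_{kji}\,Y_j(q^iu),
\end{equation}
where the sums are finite and the $M_{kji}$ are constant matrices.

\subsubsection*{The term of order zero}
For $k=0$, \eqref{Yk} says that $W=(1-uA)Y_0$ satisfies $W(u)-W(qu)=-qu\,\one\pi^TY_0(qu)$. As $W(0)=\one$, we have $W=f(u)\one$ for a scalar series $f$, and
$$
\frac{f(u)}{f(qu)}=1-qu\,\pi^T(1-quA)^{-1}\one=\frac{\det(1-uA')}{\det(1-quA)}=\prod_{i=1}^n\frac{1-ta_iu}{1-qa_iu}.
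$$
Let $v_j=\pi_j/(e^{x-\xi_j+\eta}-1)$. At $p=0$, the series $\Psi(u;x)=\sum_l\psi_l(x)u^l$ satisfies
$$
\Psi(u;x)-\Psi(qu;x)=u\,v^TY_0(u)-qu\,(v+\pi)^TY_0(qu).
$$
Therefore
$$
\Psi(u;x)=f(u)+u\,v^TY_0(u)=f(u)\,\frac{\det(1-u(A-\one v^T))}{\det(1-uA)}.
$$
The $(i,j)$ entry of $A-\one v^T$ is $(e^x-e^{\xi_i})A_{ij}/(e^x-e^{\xi_j-\eta})$. With $M(x)$ the diagonal matrix with entries $M_j(x)=(e^x-e^{\xi_j})/(e^x-e^{\xi_j-\eta})$, we arrive at
\begin{equation}
\label{G0}
G_0(u)=\prod_{i=1}^n\frac{(ta_iu;q)_\infty}{(a_iu;q)_\infty}\cdot\sum_{k=0}^{m-n}c_ku^k\det\big(1-uAM(k\eta)\big).
\end{equation}
The sum is a polynomial of degree at most $m$ with constant term $1$. Writing it as $\prod_j(1-b_ju)$, we have $G_0=G(u;s)$.

We claim that the map from $(\xi,\pi,c)$ to the elementary symmetric polynomials in $a$ and in $b$ has a Jacobian that is not identically zero. At $c=0$, the derivative of the sum in \eqref{G0} with respect to $c_k$ has degree exactly $n+k$, while its derivatives with respect to $\xi$ and $\pi$ have degree at most $n$. So it suffices to treat the case $m=n$.

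Substitute $\pi_j\to\epsilon^j\pi_j$, divide the $k$th elementary symmetric polynomials by $\epsilon^{k(k+1)/2}$, and let $\epsilon\to0$. The limits are
$$
\pi_1\cdots\pi_k\,\Delta_k(\xi)\quad\text{and}\quad\pi_1\cdots\pi_k\,\Delta_k(\xi)\,M_1(0)\cdots M_k(0)\qquad(k=1,\ldots,n),
$$
where $\Delta_k$ is a non-zero Cauchy determinant. These $2n$ functions are independent, because $M_j(0)$ is a non-constant function of $\xi_j$ alone. This proves the claim. By Baire's theorem, $s\notin\Sigma$ for a dense set of data. We fix such data.

\subsubsection*{Poles and growth of $G_k$}
By induction on $k$, the coefficients of $Y_k$ grow at most exponentially. Equation \eqref{Yk} then continues $Y_k$ meromorphically to $\C$, with poles in $\bigcup_ia_i^{-1}q^\Z$.

As $u\to\infty$, the matrix $u(1-uA)^{-1}$ stays bounded, and $(1-uA)^{-1}(1-uA')$ tends to $A^{-1}A'$. This limit differs from $q$ times the identity by a matrix of rank one, and its determinant is $t^n$. Its spectral radius is thus $t^nq^{1-n}$. Given $\theta>\theta'>t^nq^{1-n}$, choose a norm in which $\|A^{-1}A'\|<\theta'$, and let $y_j$ be the maximum of $\|Y_k\|$ on $|u|=\rho q^{-j}$. By \eqref{Yk} and induction on $k$, we have $y_j\leq\theta'y_{j-1}+O(\theta^j)$ for large $j$. Hence $y_j=O(\theta^j)$.

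Now let $\Psi(u;x)=\sum_l\psi_l(x)u^l$ for general $p$. By \eqref{psi} and \eqref{Phiexp}, each coefficient in $p$ of $\Psi(u;x)-\Psi(qu;x)$ is $u$ times a finite linear combination of entries of the $Y_j(q^iu)$. So the coefficients of $\Psi(u;x)$ are meromorphic, have their poles in $\bigcup_ia_i^{-1}q^\Z$, and are $O(\theta^j)$ on the circles for every $\theta>t^nq^{-n}$. Since $\sum_lh_lu^l=\sum_{k=0}^{m-n}c_ku^k\Psi(u;k\eta)$, we obtain (T2) and the part of (T1) that concerns $G_k$.

\subsubsection*{Poles of $E_k$}
Let $Z_k(u)$ be the coefficient of $p^k$ in the series
$$
\sum_{r\geq0}\big(\varphi_r(\xi_1),\ldots,\varphi_r(\xi_n),\varphi_r(\eta)\big)^T(e^{-\eta/2}u)^r.
$$
Its last entry is $E_k$. Multiplying \eqref{phi} by $1-t^r$ and using \eqref{Phiexp}, we find that
$$
P(u)Z_k(tu)-P'(u)Z_k(u)=\sum_{j<k}\sum_{i\in\Z}P_{kji}(u)Z_j(t^iu),
$$
where the sums are finite and all the matrices are polynomial. The matrices $P$ and $P'$ do not depend on $k$, and $P(0)=P'(0)=1$. The first $n$ columns of $P$ have degree at most $1$, and the last has degree at most $m-n$. So $\det P$ has at most $m$ zeros.

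Since $t>1$, induction on $k$ shows as before that $Z_k$ converges near $0$ and extends meromorphically to $\C$. Its poles lie in the $t^\Z$-orbits of the zeros of $\det P$. On the other hand, $E_0=E(u;s)$ by Lemma \ref{Lemma:dual} and \eqref{G0}. This function has poles in each of the $m$ distinct orbits $(qb_j)^{-1}t^\Z$. These orbits therefore contain all the zeros of $\det P$, which completes the verification of (T1).

\end{document}
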